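\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ty}[1]{\mathsf{#1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

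\title{The optimal loss of periodicity for quasiperiodic cocycles in linear Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract: Let $G$ be a connected Lie subgroup of $GL(n,\C)$. We prove that the $GL(n,\C)$-reducibility of $G$-valued continuous cocycles implies their $G$-reducibility modulo some $N$ if and only if every element of $G$ has a power in the image of the exponential map. In that case $N$ can be chosen to depend only on $G$. When $G$ is reductive, we find the optimal $N$ for every number of frequencies. For discrete cocycles we obtain a uniform $N$ in every real algebraic group.

\section*{Introduction}

Fix a connected Lie subgroup $G$ of $GL(n,\C)$, not necessarily closed, with Lie algebra $\fg$, and a vector $\omega\in\R^d$ with rationally independent coordinates. Put $\T^d=\R^d/\Z^d$ and $N\T^d=\R^d/N\Z^d$. A continuous map $F:\T^d\to\fg$ generates a \emph{continuous cocycle} over $\omega$, namely the solution of
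\[
\frac{d}{dt}X^t(\theta)=F(\theta+t\omega)X^t(\theta),\qquad X^0(\theta)=I.
\]

\begin{defn}
The cocycle $X$ is \emph{$G$-reducible modulo $N$} if there are a continuous $Z:N\T^d\to G$ and $B\in\fg$ with
\begin{equation}\label{red}
X^t(\theta)=Z(\theta+t\omega)\,e^{tB}\,Z(\theta)^{-1}\qquad\text{for all }t,\theta .
\end{equation}
When $N=1$ we say that $X$ is \emph{$G$-reducible}.
\end{defn}

Chavaudret \cite{Ch} proved that a $G$-valued cocycle which is $GL(n,\C)$-reducible is $G$-reducible modulo $2$ when $G$ is $GL(n,\R)$, $SL(n,\R)$, the real symplectic group or $O(n)$, and modulo $1$ when $G=U(n)$. Our first result describes all the groups for which a statement of this kind is true.

\begin{thm}\label{all}
For a connected Lie subgroup $G$ of $GL(n,\C)$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every element of $G$ has a positive power in $\exp\fg$.
\item[(ii)] There is an integer $N$, depending only on $G$, such that for all $d$ and $\omega$, every $G$-valued continuous cocycle which is $GL(n,\C)$-reducible is $G$-reducible modulo $N$.
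\item[(iii)] For some $d$ and some $\omega\in\R^d$, every $G$-valued continuous cocycle over $\omega$ which is $GL(n,\C)$-reducible is $G$-reducible modulo some integer.
\end{enumerate}
\end{thm}

We call a group \emph{algebraic} if it is an open subgroup of a subgroup of $GL(n,\C)$ defined by polynomial equations in the real and imaginary parts of the entries. Connected algebraic groups satisfy (i). Some closed connected groups do not. In the group of matrices
\[
\begin{pmatrix}e^{is}&z&0\\0&1&0\\0&0&e^{s}\end{pmatrix},\qquad s\in\R,\ z\in\C,
\]
an exponential with $s\in2\pi\Z\setminus\{0\}$ has $z=0$. So no power of the element $s=2\pi$, $z=1$ is an exponential.

We call a group \emph{reductive} if it is connected, algebraic, and has trivial unipotent radical. This includes all connected linear groups which are compact, semisimple, or complex reductive. For such groups the best $N$ is given by two invariants.

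\begin{defn}
The \emph{index} $\ind(G)$ is the least $N\ge1$ such that $g^N\in\exp\fg$ for all $g\in G$. For a compact connected group $K$, $\tor(K)$ is the least common multiple, over the simple factors of $K$, of the following numbers:
\[
\begin{array}{c|c|c|c}
\ty A_l,\ \ty C_l&\ty B_l\ (l\ge3),\ \ty D_l\ (l\ge4),\ \ty G_2&\ty F_4,\ \ty E_6,\ \ty E_7&\ty E_8\\ \hline
1&2&6&30
\end{array}
\]
\end{defn}

\begin{thm}\label{opt}
Let $G$ be reductive, with maximal compact subgroup $K$, and put
\[
\chi_d(G)=\begin{cases}\ind(G)&\text{if }d\le2,\\ \lcm(\ind(G),\tor(K))&\text{if }d\ge3.\end{cases}
\]
Let $\omega\in\R^d$ be rationally independent. Every $G$-valued continuous cocycle over $\omega$ which is $GL(n,\C)$-reducible is $G$-reducible modulo $\chi_d(G)$. If $N$ is not a multiple of $\chi_d(G)$, there is a smooth such cocycle which is not $G$-reducible modulo $N$.
\end{thm}

Here are some values, which are checked in section \ref{values}.
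\[
\begin{array}{l|c|c}
G&d\le2&d\ge3\\ \hline
U(p,q),\ SU(n),\ \text{compact }Sp(n),\ SO(n)\text{ for }n\le6&1&1\\
SO(n)\text{ for }n\ge7,\ \text{compact }\ty G_2&1&2\\
\text{compact }\ty F_4,\ \ty E_6,\ \ty E_7&1&6\\
\text{compact }\ty E_8&1&30\\
GL(n,\R)^0\text{ and }SL(n,\R)\text{ for }n\ge2,\ Sp(2n,\R)&2&2\\
SL(n,\C)&n&n
\end{array}
\]
In particular, the period doubling of \cite{Ch} for orthogonal cocycles is needed exactly when $n\ge7$ and $d\ge3$.

\begin{defn}
Suppose that $(\omega,1)$ is rationally independent, and allow $G$ to be disconnected. A \emph{discrete cocycle} is a continuous map $X:\Z\times\T^d\to G$ with $X^{t+s}(\theta)=X^t(\theta+s\omega)X^s(\theta)$. Its $G$-reducibility modulo $N$ is defined by (\ref{red}), with $e^{tB}$ replaced by $D^t$ for some $D\in G$.
\end{defn}

\begin{thm}\label{disc}
For every algebraic group $G$ there is an integer $N$, depending only on $G$, such that every $G$-valued discrete cocycle which is $GL(n,\C)$-reducible is $G$-reducible modulo $N$. If $G$ is compact and connected with torsion-free fundamental group, the optimal $N$ is $1$ for $d=1$ and $\tor(G)$ for $d\ge2$.
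\end{thm}

The factor $2$ between $GL(n,\C)$ and $GL(n,\R)$ is common to all real forms.

\begin{prop}\label{real}
Let $\mathbf G\subset GL(n,\C)$ be a complex algebraic group stable under complex conjugation. A continuous or discrete $\mathbf G(\R)$-valued cocycle which is $\mathbf G$-reducible modulo $N$ is $\mathbf G(\R)$-reducible modulo $2N$.
\end{prop}

Besides \cite{Ch}, the closest earlier work concerns compact semisimple groups. Krikorian \cite{Kr1,Kr2} obtained reducibility theorems for them modulo an integer $\chi_G$ depending only on $G$. He introduced in this context the idea, central to our proofs, that a fixed power of every abelian subgroup lies in a maximal torus \cite[Lemma 2.3.14]{Kr1}. Karaliolios \cite{Ka} states this lemma with the bound $(\#W)!$, where $W$ is the Weyl group. Chatal, Chavaudret and Eliasson \cite{CCE} extended the result of \cite{Ch} on $GL(n,\R)$ in another direction, to almost reducibility.

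The index was introduced and studied by Goto and Lai \cite{Go,La}; see also the survey \cite{DH}. For $d=1$, Theorem \ref{opt} is just Floquet theory. The number $\tor(K)$ is the product of the torsion primes of the universal cover of $K$. The commuting triples which force it into the formula are due to Borel \cite{Bo1}, and the corresponding flat bundles on $\T^3$ are studied in \cite{BFM}.

\begin{rem}
No arithmetic condition on $\omega$ is used. In all the statements it is enough to assume $GL(n,\C)$-reducibility modulo some integer. The new conjugation is always the given one multiplied by a matrix trigonometric polynomial, so it has the same regularity. If it is analytic, it extends to the same strip.
\end{rem}

\bigskip
\noindent\textbf{Sketch of the proof}

\medskip
When $G$ is algebraic, we attach to a reducible cocycle a matrix $S\in\fg$ with real spectrum and a compact abelian group $A\subset G$ commuting with $S$. In continuous time, $G$-reducibility modulo $N$ means exactly that the $N$-th powers of $A$ lie in a torus which commutes with $S$.

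For Theorem \ref{opt} we first place these powers in a torus of $K$, which accounts for $\tor(K)$. We then move the torus into the centralizer of $S$ by induction on $G$. The induction works because the index of the adjoint group can only be replaced by a divisor when we pass to the centralizer of an elliptic element.

For Theorem \ref{all} we reduce the cocycle in the Zariski closure of $G$. The remaining obstruction is homotopical. Condition (i) removes it in rational directions, and a lemma on affine actions carries this over to the irrational direction given by $\omega$.

\bigskip
\noindent\textbf{Notations}

\medskip
We write $P^0$ for the identity component of a group $P$, $C_P(\cdot)$ for centralizers, and $A^N$ for the subgroup generated by the $N$-th powers of the elements of $A$. We put $\Omega=\langle\Z^d,\omega\rangle\subset\R$.

An invertible matrix is \emph{elliptic} if it is diagonalizable with eigenvalues of modulus $1$. An element $Y$ of a Lie algebra of matrices is elliptic if all the $e^{tY}$ are, and it is \emph{split} if its eigenvalues are real. Every invertible matrix is uniquely $ae^S$, and every matrix is uniquely $Y+S$, where $a,Y$ are elliptic, $S$ is split, and the two parts commute. An algebraic group and its Lie algebra contain the parts of their elements.

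A \emph{torus} is always compact. A subgroup is \emph{toral in $P$} if it lies in a torus of $P$. Let $P$ be a closed linear group with finitely many components. Its maximal compact subgroups are conjugate, contain a conjugate of every compact subgroup, and are deformation retracts of $P$. The theory of compact connected groups then shows that the maximal tori of $P$ are conjugate, and gives:
\begin{enumerate}
\item[(T1)] a compact subgroup of $P^0$ which commutes with a maximal torus of $P$ is contained in it;
\item[(T2)] an elliptic element of $P^0$ and a torus which commutes with it lie in a common torus of $P$.
\end{enumerate}
For the structure and classification of real reductive groups we refer to \cite{Kn}.

\section{Reducibility in algebraic groups}

In this section $G$ is algebraic, and it need not be connected unless we say so.

\subsection{Preliminary lemmas}

\begin{lem}\label{NG}
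There is an integer $N_G$ which is a multiple of the exponent of $\pi_0(C_G(\mathcal S))$ for every set $\mathcal S$ of $n\times n$ matrices. For $G=GL(n,\C)$ one can take $N_G=1$.
\end{lem}

\begin{proof}
The group $C_G(\mathcal S)$ is the intersection of the semialgebraic set $G$ with a real linear subspace of the space of matrices. These intersections form a semialgebraic family, so their number of components is bounded, by Hardt's triviality theorem \cite[\S9.3]{BCR}. In $GL(n,\C)$, a centralizer is the group of units of a complex algebra, which is connected.
\end{proof}

\begin{lem}\label{index}
Let $G$ be connected and let $g=ae^S\in G$ be decomposed as above. Then $g^N\in\exp\fg$ if and only if $a^N\in C_G(S)^0$. Hence $\ind(G)$ is the least common multiple of the exponents of the groups $\pi_0(C_G(S))$, for $S\in\fg$ split, and it divides $N_G$.
\end{lem}

\begin{proof}
By uniqueness of the decomposition, $g^N\in\exp\fg$ if and only if $a^N=e^Y$ for an elliptic $Y\in\fg$ commuting with $S$. By (T2) this is equivalent to $a^N\in C_G(S)^0$. Finally, every component of $C_G(S)$ contains an elliptic element.
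\end{proof}

\subsection{The holonomy of a reducible cocycle}

This subsection treats both kinds of cocycles. The time group $\LL$ is $\R$ or $\Z$, and $\Gamma$ is its Bohr compactification. Thus $\Gamma$ is a compact abelian group whose dual is $\R$, respectively $\R/\Z$, with the discrete topology. Every half-line of $\LL$ is dense in $\Gamma$, and every continuous homomorphism from $\LL$ to a compact group extends to $\Gamma$. Let $\pr_N:\Gamma\to N\T^d$ be the extension of $t\mapsto t\omega$. It is onto, and we denote its kernel by $\Gamma_N$.

\begin{lem}\label{hol}
Let $X$ be a $G$-valued cocycle which is $GL(n,\C)$-reducible modulo some integer. There is a unique pair $(W,S)$, with $W:\Gamma\to GL(n,\C)$ continuous and $S$ split, such that $X^t(0)=W(t)e^{tS}$ for all $t\in\LL$. Moreover:
\begin{enumerate}
\item[(a)] $X^t(\pr_1\gamma)=W(\gamma+t)e^{tS}W(\gamma)^{-1}$ for all $t\in\LL$ and $\gamma\in\Gamma$;
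\item[(b)] $S\in\fg$ and $W(\Gamma)\subset G$;
\item[(c)] the restriction $\rho$ of $W$ to $\Gamma_1$ is a homomorphism into $C_G(S)$, and $W(\gamma+k)=W(\gamma)\rho(k)$ for $\gamma\in\Gamma$, $k\in\Gamma_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a reduction modulo $M$. After replacing $Z$ by $ZZ(0)^{-1}$ we have $Z(0)=I$. Write the constant cocycle as $\tau(t)e^{tS}$, with $\tau(t)$ elliptic and commuting with the split matrix $S$, and extend $\tau$ to $\Gamma$. Then
\begin{equation}\label{W}
W=(Z\circ\pr_M)\,\tau
\end{equation}
satisfies (a) and $W(0)=I$.

If $(W',S')$ is another pair, then $e^{tS'}e^{-tS}=W'(t)^{-1}W(t)$ is bounded on $\LL$. Its entries are linear combinations of functions $t^ke^{\lambda t}$ with $\lambda$ real, so they are constant on $\R$. Hence $S'=S$ and $W'=W$.

Let $G$ be open in the group $G_1$ defined by real polynomial equations, and let $f$ be one of these polynomials. We have a finite expansion
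\[
f\big(W(\gamma)e^{sS}\big)=\sum_{\lambda,k}c_{\lambda,k}(\gamma)\,s^ke^{\lambda s},\qquad \gamma\in\Gamma,\ s\in\R,
\]
with $\lambda$ real and $c_{\lambda,k}$ continuous. It vanishes when $\gamma=s\in\LL$. Suppose that some coefficient is not identically zero, and take the lexicographically largest such $(\lambda,k)$. Then $c_{\lambda,k}(t)\to0$ as $t\to+\infty$. Half-lines are dense in $\Gamma$, so $c_{\lambda,k}=0$, a contradiction. Thus $W(\gamma)e^{sS}\in G_1$ for all $\gamma$ and $s$. Taking $\gamma=0$ gives $S\in\fg$. Then $W(t)=X^t(0)e^{-tS}\in G$, and (b) follows because $G$ is closed.

For $k\in\Gamma_1$, (a) shows that the pair $\big(W(\cdot+k)W(k)^{-1},\,W(k)SW(k)^{-1}\big)$ has the defining property of $(W,S)$. Uniqueness gives (c).
\end{proof}

We call $A=\rho(\Gamma_1)$ the \emph{holonomy group} of $X$. It is a compact abelian subgroup of $C_G(S)$.

\begin{lem}\label{ext}
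The cocycle $X$ is $G$-reducible modulo $N$ if and only if $\rho|_{\Gamma_N}$ extends to a continuous homomorphism $\Gamma\to C_G(S)$. This is the case if $\rho(\Gamma_N)$ is toral in $C_G(S)$.
\end{lem}

\begin{proof}
Given a $G$-reduction modulo $N$, the homomorphism $\tau$ in (\ref{W}) takes its values in $C_G(S)$ and agrees with $\rho$ on $\Gamma_N$. Conversely, let $\tau'$ be an extension. By Lemma \ref{hol}(c), $W\tau'^{-1}$ is $\Gamma_N$-invariant, so it equals $Z'\circ\pr_N$ for a continuous $Z':N\T^d\to G$. By Lemma \ref{hol}(a),
\[
X^t(\theta)=Z'(\theta+t\omega)\,\tau'(t)e^{tS}\,Z'(\theta)^{-1}.
\]
The last assertion holds because characters of a closed subgroup of $\Gamma$ extend to $\Gamma$.
\end{proof}

\begin{rem}
If $Z$ and $\tau$ come from the initial reduction, then $Z^{-1}Z'$ pulls back to $\tau\tau'^{-1}$ on $\Gamma$. Its entries are finite combinations of characters, so $Z^{-1}Z'$ is a trigonometric polynomial.
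\end{rem}

\subsection{Main result}

We return to continuous time.

\begin{prop}\label{crit}
Let $X$ be a $G$-valued continuous cocycle which is $GL(n,\C)$-reducible modulo some integer, and let $S$ and $A$ be as above.
\begin{enumerate}
\item[(a)] $X$ is $G$-reducible modulo $N$ if and only if $A^N$ is toral in $C_G(S)$.
\item[(b)] $A$ is topologically generated by $d$ elements.
\item[(c)] If $G$ is connected, the preimage of $A$ in the universal cover $\tilde G$ is abelian.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The closed subgroups $\Gamma_N$ and $N\Gamma_1$ both have annihilator $\frac1N\Omega$. So they are equal, and $\rho(\Gamma_N)=A^N$. Since $\Gamma$ is connected, its image under a continuous homomorphism to $C_G(S)$ is a torus. Now apply Lemma \ref{ext}.

(b) The dual of $A$ embeds in $\R/\Omega$, whose torsion subgroup is isomorphic to $(\Q/\Z)^d$. So $A$ is the product of a torus and a finite group with $d$ generators. Such a product has $d$ topological generators.

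(c) By (\ref{W}), $W$ factors through the finite-dimensional torus $\Theta=(\pr_M,\tau)(\Gamma)$. Lift it to a map $\tilde W$ from the universal cover of $\Theta$ to $\tilde G$, with $\tilde W(0)=1$. If $x$ lies above the image of $\Gamma_1$, then $\tilde W(y+x)=\tilde W(y)\tilde W(x)$ for all $y$, because the two sides lift the same map and agree at $y=0$. These elements $\tilde W(x)$ therefore commute with each other. They cover $A$, and the kernel of $\tilde G\to G$ is central.
\end{proof}

\begin{cor}\label{alg}
Such a cocycle is $G$-reducible modulo $N_G$. In particular it is $GL(n,\C)$-reducible modulo $1$.
\end{cor}

\begin{proof}
The group $A$ is central in $P=C_G(S,A)$, and $A^{N_G}\subset P^0$. By (T1), $A^{N_G}$ is toral in $P$.
\end{proof}

Our counterexamples all come from the following construction.

\begin{lem}\label{constr}
Let $G$ be connected, let $S\in\fg$ be split, and let $r:\Z^d\to C_G(S)$ be a homomorphism with finite image. Assume that $r(m)$ depends only on $m_1$, or that $r$ is a composite of homomorphisms $\Z^d\to\Z^k\to K_1\to G$. Here $k\le3$, the first map is a coordinate projection, and $K_1$ is compact and simply connected. Then there is a smooth $Z:\R^d\to G$ with $Z(0)=I$ and $Z(\theta+m)=Z(\theta)r(m)$ for $m\in\Z^d$. The formula
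\[
X^t(\theta)=Z(\theta+t\omega)e^{tS}Z(\theta)^{-1}
\]
defines a smooth $GL(n,\C)$-reducible cocycle on $\T^d$, with invariants $S$ and $A=r(\Z^d)$.
\end{lem}

\begin{proof}
The map $Z$ is a section of the flat principal bundle on $\T^d$ defined by $r$. This bundle comes from a bundle on the circle with connected group, or from a bundle on $\T^k$ with $2$-connected group $K_1$. In both cases it is trivial. The cocycle $X$ is $\Z^d$-periodic in $\theta$ because $r$ commutes with $S$. It is reducible modulo the exponent $M$ of $r(\Z^d)$, hence $GL(n,\C)$-reducible by Corollary \ref{alg}. Finally $W=Z\circ\pr_M$ and $\pr_M(\Gamma_1)=\Z^d/M\Z^d$, so $A=r(\Z^d)$.
\end{proof}

\section{Reducibility in reductive groups}

\subsection{Compact groups}

Let $K$ be compact, simple and simply connected. We use the following classical facts \cite{Bo1,St,BFM}.

The coroots of the vertices of the extended Dynkin diagram satisfy a primitive relation with positive integer coefficients, called the coroot integers. These are at most $1$ in types $\ty A_l,\ty C_l$; at most $2$ in types $\ty B_l,\ty D_l,\ty G_2$; at most $3$ in types $\ty F_4,\ty E_6$; at most $4$ in type $\ty E_7$; and at most $6$ in type $\ty E_8$. So each of them divides $\tor(K)^2$.

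For $c\in K$, the group $L=C_K(c)$ is connected and of maximal rank. Its Dynkin diagram is obtained by deleting a nonempty set of vertices from the extended diagram. Write its universal cover as $\R^k\times L_1\times\dots\times L_s$ with $L_i$ simple. Then $\tor(L_i)$ divides $\tor(K)$. The kernel of $\prod L_i\to K$ has order $\nu$, the greatest common divisor of the coroot integers of the deleted vertices.

Finally we need Borel's theorem:
\begin{enumerate}
\item[(B)] for each prime $p$ dividing $\tor(K)$, the group $K$ has a non-toral subgroup isomorphic to $(\Z/p\Z)^3$.
\end{enumerate}

For a subgroup $A\subset L$, let $A_{(i)}$ be the projection to $L_i$ of the preimage of $A$ in the universal cover. If every $A_{(i)}^N$ is toral, then $A^N$ lies in a maximal torus of $L$, and this torus contains $c$.

\begin{lem}\label{simple}
Let $N$ be a multiple of $\tor(K)$. Let $A$ be a subgroup of $K$ whose commutators are central in $K$ and have order dividing $N^2$. Then $A^N$ is toral.
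\end{lem}

\begin{proof}
The commutator is bimultiplicative on $A$, so $A^N$ is abelian. This settles the cases $K=SU(m)$ and $K=Sp(m)$, where all abelian subgroups are toral.

Let $K=Spin(m)$ with $m\ge7$, so that $N$ is even. The image $\bar A$ of $A$ in $SO(m)$ has commutators $\pm I$. Hence $\bar A^2$ is central in $\bar A$, and its weight spaces are $\bar A$-stable. A nontrivial real weight takes the value $-1$ on some square $a^2$. Then $a$ is a complex structure on the corresponding real weight space, which therefore has even dimension. The non-real weights come in conjugate pairs. So $\R^m$ is the orthogonal sum of the fixed space of $\bar A^2$ and of planes on which $\bar A^2$ acts by rotations. Thus $\bar A^2$ lies in a maximal torus of $SO(m)$, whose preimage is a maximal torus of $K$.

For exceptional $K$ we use induction on the dimension. The order $z$ of the centre of $K$ divides $N$. If $A^N$ is central, there is nothing to prove. Otherwise choose $a\in A$ such that $c=a^N$ is not central. For $b\in A$ we have $[c,b]=[a,b]^N=1$, so $A$ lies in the proper subgroup $L=C_K(c)$. The commutators of the preimage of $A$ belong to the kernel of $\prod L_i\to\Ad K$, a central subgroup of order dividing $\nu z$.

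We have $z=3$ for $\ty E_6$, $z=2$ for $\ty E_7$, and $z=1$ otherwise. So $\nu z$ divides $N^2$, except possibly in type $\ty E_7$ with $\nu=4$. In that case $L$ has type $\ty A_3\times\ty A_3\times\ty A_1$, and the centre of $\prod L_i$ has exponent $4$, which divides $N^2$. In all cases the induction hypothesis applies to each $A_{(i)}\subset L_i$, and $A^N$ is toral.
\end{proof}

\begin{prop}\label{compact}
Let $K$ be any compact connected Lie group, and let $A$ be a closed subgroup whose preimage in the universal cover of $K$ is abelian.
\begin{enumerate}
\item[(a)] If $\tor(K)$ divides $N$, the group $\langle A^N,a\rangle$ is toral for every $a\in A$.
\item[(b)] If $A$ is topologically generated by two elements, it is toral.
\end{enumerate}
\end{prop}

\begin{proof}
A subgroup is toral if and only if its preimage in the universal cover has a toral projection to each simple factor.

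(a) We may thus suppose that $K$ is simple and simply connected. Then $A\subset L=C_K(a)$. The commutators of each $A_{(i)}$ are central and have order dividing $\nu$, hence $N^2$. By Lemma \ref{simple}, $A^N$ lies in a maximal torus of $L$, and this torus contains $a$.

(b) In a simply connected compact group, two commuting elements $a,b$ lie in a maximal torus of the connected group $C(a)$. Apply this to the projections of lifts of the two generators.
\end{proof}

\subsection{The index of a centralizer}

For reductive $G$ we put $\ind(\fg)=\ind(\Ad G)$. This number divides $\ind(G)$, and it is the least common multiple of the indices of the simple ideals of $\fg$.

\begin{lem}\label{classical}
\begin{enumerate}
\item[(a)] Compact connected groups, $GL(m,\C)$, $U(p,q)$ and $SO(m,1)^0$ have index $1$.
\item[(b)] The identity components of $GL(m,\R)$, $SL(m,\R)$, $Sp(2m,\R)$, $O(m,\C)$, $O(p,q)$ and $O^*(2m)$ have index $1$ or $2$.
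\item[(c)] The index is even for $\mathfrak{sl}(3,\R)$, $\so(5,\C)$, $\so(8,\C)$, and for $\so(p,q)$ with $p,q\ge2$ and $p+q$ odd.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=ae^S$. Given a function $f$ from the unit circle to $i\R$, let $Y$ act by $f(\lambda)$ on the $\lambda$-eigenspace of $a$. Then $Y$ commutes with $S$.

(a) The compact case is standard. For $GL(m,\C)$ and $U(p,q)$, choose $f$ with $e^{f(\lambda)}=\lambda$. In $U(p,q)$ the eigenspaces of $a$ are mutually orthogonal, so $Y\in\fg$ in both cases, and $g=e^{Y+S}$. In $SO(m,1)^0$, a nonzero split element is diagonalizable or nilpotent. The maximal compact subgroup of its centralizer is accordingly $SO(m-1)$ or $SO(m-2)$, so Lemma \ref{index} applies.

(b) Choose $f$ with $e^{f(\lambda)}=\lambda^2$ and $f(\bar\lambda)=-f(\lambda)$. Then $Y$ is a real polynomial in $a$, so it respects any real or quaternionic structure preserved by $a$. It is skew for any bilinear form preserved by $a$, and it has trace zero in the real case. So $Y\in\fg$ and $g^2=e^{Y+2S}$.

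(c) A real exponential has no simple negative eigenvalue. In the adjoint group $SL(3,\R)$, take $\mathrm{diag}(-2,-\frac12,1)$. In the adjoint group $SO(p,q)^0$, take the element with eigenvalues $-2,-\frac12$ and $-3,-\frac13$ on two orthogonal hyperbolic planes, acting trivially on their complement. No odd power of these elements is an exponential.

In $\so(5,\C)$ and $\so(8,\C)$, take nilpotent elements with Jordan blocks $(3,1,1)$ and $(3,3,1,1)$. The reductive parts of their centralizers in the adjoint groups are $S(O(1)\times O(2))$ and $S(O(2)\times O(2))/\{\pm I\}$, as complex groups \cite[\S6.1]{CM}. Both have two components.
\end{proof}

\begin{lem}\label{levi}
Let $G$ be reductive, and let $\fs=\fs_e\oplus\fs_h$ be an abelian subalgebra of $\fg$. Suppose that the elements of $\fs_e$ are elliptic and those of $\fs_h$ are split and diagonalizable. Then the index of $M=C_G(\fs)^0$ divides $\ind(G)$.
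\end{lem}

\begin{proof}
Let $N=\ind(G)$, let $S\in\fm$ be split, and let $a\in C_M(S)$ be elliptic. For generic $S'\in\fs_h$, the operator $\ad(S+S')$ is invertible on each nonzero weight space of $\fs_h$ in $\fg$. So the split element $S+S'$ has the same centralizer in $\fg$ as $\R S+\fs_h$. By Lemma \ref{index}, $a^N\in C_G(S+S')^0$. By (T2), $a^N$ and the closure of $\exp\fs_e$ lie in a common torus of $C_G(S+S')$. This torus commutes with $S$, $\fs_h$ and $\fs_e$. Hence $a^N\in C_M(S)^0$.
\end{proof}

\begin{prop}\label{mono}
Let $G$ be reductive, let $c\in G$ be elliptic, and let $\fl$ be the Lie algebra of $C_G(c)$. Then $\ind(\fl)$ divides $\ind(\fg)$.
\end{prop}

\begin{proof}
We may suppose that $G$ is adjoint. Let $T$ be a maximal torus containing $c$. The centralizer $\fh$ of its Lie algebra $\ft$ is a Cartan subalgebra of $\fg$, and $\fh\subset\fl$.

\emph{Reduction to the case where $\fl$ is simple.} Let $\fl_1$ be a simple ideal of $\fl$. Let $\fs$ be the centralizer of $\fl_1$ in $\fh$, and let $M=C_G(\fs)^0$, which contains $T$. The roots of $\fm$ are those roots of $\fg$ which lie in the span of the roots of $\fl_1$. The other roots of $\fl$ are orthogonal to this span, so $\fl\cap[\fm,\fm]=\fl_1$. By Lemma \ref{levi} we may replace $G$ by $\Ad M$. We can thus assume that $\fl$ is simple, and that $\fl\neq\fg$. Then $\fg$ is simple too, since $c$ preserves each of its simple ideals and fixes a Cartan subalgebra.

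\emph{The possible types.} If $\fg$ is a complex Lie algebra, so is $\fl$. Otherwise $\fg_\C$ is simple and has the proper semisimple subalgebra $\fl_\C$ of maximal rank, so it is not of type $\ty A$. Outside type $\ty A$ one has $\dim\ft>\frac12\operatorname{rank}\fg_\C$. Since $\ft\subset\fl$, the algebra $\fl$ is then not complex, and $\fl_\C$ is simple.

In both cases the Dynkin diagram of $\fl$ is connected, and it is obtained by deleting one vertex from the extended diagram of $\fg$. The pair of types of $(\fg,\fl)$ is therefore one of
\[
(\ty B_l,\ty D_l)\ (l\ge3),\quad(\ty G_2,\ty A_2),\quad(\ty F_4,\ty B_4),\quad(\ty E_7,\ty A_7),\quad(\ty E_8,\ty A_8),\quad(\ty E_8,\ty D_8).
\]

\emph{The case where $\fl$ has type $\ty A$}, including $\ty D_3$. Every real form of the listed types of $\fg$ has a compact Cartan subalgebra. So $\fl$ is complex or has the compact Cartan subalgebra $\ft$. It is thus $\mathfrak{sl}(m,\C)$ or $\mathfrak{su}(p,q)$, and $\ind(\fl)=1$ by Lemma \ref{classical}(a).

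\emph{The remaining cases.} Now $\fg$ has type $\ty B_l$ with $l\ge4$, $\ty F_4$ or $\ty E_8$, and $\ind(\fl)$ divides $2$ by Lemma \ref{classical}(b). If $\fg$ has real rank at most $1$, so does $\fl$. Then $\fl$ is $\so(m)$ or $\so(m,1)$, and $\ind(\fl)=1$.

Otherwise we show that $\ind(\fg)$ is even. For the real forms of $\ty B_l$ this is Lemma \ref{classical}(c). In the other cases $\fg$ has a parabolic subalgebra whose Levi factor has one of the following ideals:
\begin{itemize}
\item $\so(5,\C)$, if $\fg$ is complex of type $\ty B_l$ or $\ty F_4$;
\item $\so(8,\C)$, if $\fg$ is complex of type $\ty E_8$;
\item $\mathfrak{sl}(3,\R)$, if $\fg$ is the split form of $\ty F_4$ or $\ty E_8$, or the form $\ty E_{8(-24)}$.
\end{itemize}
For $\ty E_{8(-24)}$, use the two long simple roots of the restricted root system $\ty F_4$, which have multiplicity one. Lemmas \ref{levi} and \ref{classical}(c) finish the proof.
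\end{proof}

\subsection{The optimal modulus}

\begin{prop}\label{move}
Let $G$ be reductive, let $S\in\fg$ be split, and let $A$ be a compact abelian subgroup of $C_G(S)$. Let $N$ be a multiple of $\ind(\fg)$ such that $\langle A^N,a\rangle$ is toral in $G$ for every $a\in A$. Then $A^N$ commutes with a maximal torus of $C_G(S)$.
\end{prop}

\begin{proof}
We use induction on $\dim[\fg,\fg]$. The hypotheses pass to $\Ad G$, and $C_G(S)$ is the full preimage of $C_{\Ad G}(\ad S)$. Suppose that $\Ad(A^N)$ commutes with a maximal torus of the latter group, with Lie algebra $\ft_1\subset[\fg,\fg]$. Then $A^N$ commutes with the product of $\exp\ft_1$ and the maximal torus of the centre of $G$. This product is a maximal torus of $C_G(S)$. So we may assume that $G$ is adjoint.

Then $A^N\subset C_G(S)^0$ by Lemma \ref{index}. If $A^N$ is trivial, we are done. Otherwise choose $c\neq1$ in $A^N$. The reductive group $L=C_G(c)^0$ has smaller dimension than $G$, and $S\in\fl$. A torus which contains $\langle A^N,a\rangle$ contains $c$, so it lies in $L$. Therefore $A\subset L$, and the torality hypothesis holds in $L$. By Proposition \ref{mono}, $\ind(\fl)$ divides $N$. By induction, $A^N$ commutes with a maximal torus of $C_L(S)$.

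Since $c\in C_G(S)^0$, some maximal torus of $C_G(S)$ contains $c$, and hence lies in $L$. So the maximal tori of $C_L(S)$ are maximal in $C_G(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Let $N=\chi_d(G)$, and let $X$ be a $G$-valued $GL(n,\C)$-reducible cocycle with invariants $S$ and $A$. After conjugating $K$ we have $A\subset K$. The preimage of $K$ in $\tilde G$ is the universal cover of $K$. So by Proposition \ref{crit}(c), $A$ satisfies the hypothesis of Proposition \ref{compact}.

Each group $\langle A^N,a\rangle$ is then toral. This follows from Proposition \ref{compact}(a) if $d\ge3$, and from Propositions \ref{crit}(b) and \ref{compact}(b) if $d\le2$. By Proposition \ref{move}, $A^N$ commutes with a maximal torus of $C_G(S)$. Since $\ind(G)$ divides $N$, we also have $A^N\subset C_G(S)^0$. By (T1), $A^N$ is toral in $C_G(S)$, and Proposition \ref{crit}(a) shows that $X$ is $G$-reducible modulo $N$.

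For the converse, suppose first that $\ind(G)$ does not divide $N$. By Lemma \ref{index} there are a split $S$ and $a\in C_G(S)$ with $a^N\notin C_G(S)^0$. We may take $a$ of finite order, because every component of a compact Lie group contains such an element. Apply Lemma \ref{constr} with $r(m)=a^{m_1}$. By Proposition \ref{crit}(a), the resulting cocycle is not $G$-reducible modulo $N$.

Suppose now that $d\ge3$ and that a prime $p$ divides $\tor(K)$ but not $N$. Take the subgroup given by (B) in a suitable simple factor of the universal cover of $K$. Its image $A$ in $K$ is not toral in $K$.

It is not toral in $G$ either. Indeed, otherwise $gAg^{-1}$ would lie in a torus of $K$ for some $g\in G$. Write $g=ke^Y$ in the Cartan decomposition. Uniqueness of this decomposition and the inclusion $e^YAe^{-Y}\subset K$ force $e^Y$ to commute with $A$. Then $kAk^{-1}$ would be toral in $K$.

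Lemma \ref{constr} with $S=0$ gives a cocycle with holonomy group $A=A^N$. This cocycle is not $G$-reducible modulo $N$.
\end{proof}

\section{Reducibility in other Lie groups}

Let $G$ be any connected Lie subgroup of $GL(n,\C)$. Let $H$ be the identity component of its real Zariski closure, with Lie algebra $\fh$. By a theorem of Chevalley, $[\fh,\fh]\subset\fg$ \cite[\S7]{Bo2}. So the projection $\varphi:\fh\to V=\fh/\fg$ integrates to a homomorphism $\Phi$ from the universal cover $\tilde H$ onto $V$. The kernel of $\Phi$ is connected and covers $G$.

The group $\Lambda=\Phi(\pi_1H)$ is free abelian of finite rank, but it need not be discrete in $V$. Put $Q=\Lambda\otimes_\Z\R$, and let $j:Q\to V$ be the natural map. A subspace of $Q$ is \emph{rational} if it is spanned by elements of $\Lambda$.

For an algebraic subgroup $P\subset H$, let $\Lambda_P\subset\Lambda$ be the image of $\pi_1P$, and let $Q_P$ be its span in $Q$. These do not change when $P$ is conjugated in $H$, or replaced by one of its maximal tori $T$. Explicitly, $\Lambda_P=\varphi(\ker\exp|_\ft)$.

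For $B\in\fh$ we write $\Lambda_B$ and $Q_B$ for the objects attached to $C_H(B)$. If $S$ is the split part of $B$, then
\begin{equation}\label{BS}
\Lambda_B=\Lambda_S,
\end{equation}
because $C_H(B)\subset C_H(S)$ and some maximal torus of $C_H(S)$ has the elliptic part of $B$ in its Lie algebra.

Only finitely many groups $\Lambda_B$ occur. Indeed, fix a maximal torus $T$ of $H$. After conjugating $B$, a maximal torus of $C_H(B)$ is $C_T(B)^0$, and $C_T(B)$ is the common kernel of some weights of $T$ on $\fh_\C$. We fix a common multiple $m_0$ of the finite indices $[\Lambda\cap Q_B:\Lambda_B]$.

\subsection{From rational to irrational directions}

\begin{lem}\label{affine}
Let a connected algebraic subgroup $P\subset H$ act algebraically and affinely on a real affine space $E$. Let $v\in Q_P$, and suppose that $v\notin Q_{P_x}$ for the stabilizer $P_x$ of some $x\in E$. Then there is $y\in E$ such that $v\notin Q_{P_y}$ and $\R v+Q_{P_y}$ is rational.
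\end{lem}

\begin{proof}
We use induction on $\dim E$. Suppose first that the space $\vec E$ of translations has a proper nonzero invariant subspace $E_1$. Let $\bar x$ be the image of $x$ in $E/E_1$. If $v\in Q_{P_{\bar x}}$, apply the induction hypothesis to $P_{\bar x}^0$ acting on $x+E_1$. If not, the induction hypothesis gives a suitable point $\bar y\in E/E_1$. By averaging, a maximal torus of $P_{\bar y}$ fixes a point $y$ above $\bar y$. Then $Q_{P_y}=Q_{P_{\bar y}}$, and $y$ is suitable.

Suppose now that $\vec E$ is irreducible. We show that $Q_{P_x}$ has codimension at most $1$ in $Q_P$. Then $\R v+Q_{P_x}=Q_P$, and $y=x$ is suitable.

Write $P=R\ltimes U$ with $R$ reductive and $U$ the unipotent radical. Let $T_0$ be the maximal torus of the centre of $R$. Since $\varphi$ vanishes on commutators, $Q_P=Q_R=Q_{T_0}$. By complete reducibility, $R$ fixes a point of $E$. The group $U$ acts trivially on $\vec E$, so it acts on $E$ by translations. These translations form an invariant subspace of $\vec E$.

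If this subspace is $\vec E$, then $P_x$ contains a conjugate of $R$, and $Q_{P_x}=Q_P$. Otherwise $U$ acts trivially and $\vec E$ is irreducible under $R$. Then $T_0$ acts through the commutant of $R$, which is $\R$, $\C$ or the quaternions. So a subtorus of codimension at most $1$ in $T_0$ acts trivially on $E$, and the claim follows.
\end{proof}

\begin{lem}\label{irr}
Assume condition (i) of Theorem \ref{all}. If $B\in\fh$ and $v\in Q$ satisfy $\varphi(B)=j(v)$, then $v\in Q_B$.
\end{lem}

\begin{proof}
Suppose first that $v\in\Lambda$. The exponential of $B$ in $\tilde H$ then belongs to $\pi_1H\cdot\ker\Phi$, so $e^B\in G$. By (i), $e^{mB}=e^Y$ for some $m\ge1$ and $Y\in\fg$. If $S$ is the split part of $B$, that of $Y$ is $mS$. Follow the path $e^{tmB}$ for $0\le t\le1$, and return along $e^{tY}$. This is a loop in $C_H(S)$, and its image under $\Phi$ is $m\varphi(B)-\varphi(Y)=mv$. So $mv\in\Lambda_S$, and $v\in Q_B$ by (\ref{BS}).

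Now let $v$ be arbitrary, and suppose that $v\notin Q_B$. Apply Lemma \ref{affine} to the adjoint action of $H$ on $B+\fg$. We obtain $B'$ such that $\varphi(B')=j(v)$, $v\notin Q_{B'}$, and $\R v+Q_{B'}$ is rational. Choose $\lambda\in\Lambda$ of the form $\lambda=sv+w$, with $s\ne0$ and $w\in Q_{B'}$.

There is an element $Y$ in the Lie algebra of a maximal torus of $C_H(B')$ with $\varphi(Y)=j(w)$. Then $B''=sB'+Y$ satisfies $\varphi(B'')=\lambda$, and its split part is $s$ times that of $B'$. By the first case and (\ref{BS}), $\lambda\in Q_{B''}=Q_{B'}$. This contradicts $v\notin Q_{B'}$.
\end{proof}

\subsection{The homotopy obstruction}

Let $X$ be a $G$-valued continuous cocycle which is $GL(n,\C)$-reducible. By Corollary \ref{alg}, it has a reduction $(Z,B)$ in $H$ modulo $M=N_H$, with $Z(0)=I$. For $m\in\Z^d$, let $\ell(m)\in\Lambda$ be the image under $\Phi$ of the loop $s\mapsto Z(sMm)$, $0\le s\le1$. Extend the homomorphism $\ell$ to a linear map $\R^d\to Q$.

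Let $\tilde Z:\R^d\to\tilde H$ be the lift of $Z$ with $\tilde Z(0)=1$. We claim that
\begin{equation}\label{lin}
\Phi(\tilde Z(\theta))=j\ell(\theta/M),\qquad\varphi(B)=-j\ell(\omega/M).
\end{equation}
Indeed, the path $t\mapsto X^t(\theta)$ lifts to $\ker\Phi$. So the periodic function $u(\theta)=\Phi(\tilde Z(\theta))-j\ell(\theta/M)$ satisfies
\[
u(\theta+t\omega)-u(\theta)=-t\big(\varphi(B)+j\ell(\omega/M)\big).
\]
Since $u$ is bounded, the right side vanishes. Then $u$ is constant by minimality, and $u(0)=0$.

\begin{lem}\label{obs}
If $\ell(\Z^d)\subset Q_B$, then $X$ is $G$-reducible modulo $m_0N_H$. Otherwise $X$ is not $G$-reducible modulo any integer.
\end{lem}

\begin{proof}
Suppose that $\ell(\Z^d)\subset Q_B$, so that $m_0\ell(\Z^d)\subset\Lambda_B$. Let $\ft$ be the Lie algebra of a maximal torus of $C_H(B)$. There is a linear map $k:\R^d\to\ft$ with $k(\Z^d)\subset\ker\exp$ and $\varphi\circ k=m_0\,j\ell$. Put $N=m_0M$ and
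\[
Z'(\theta)=Z(\theta)e^{-k(\theta/N)},\qquad B'=B+k(\omega/N).
\]
The pair $(Z',B')$ is a reduction of $X$ modulo $N$. By (\ref{lin}), $\varphi(B')=0$ and the lift of $Z'$ takes its values in $\ker\Phi$. So this is a reduction in $G$.

Conversely, let $(Z',B')$ be a reduction in $G$ modulo a multiple $M'$ of $M$, with $Z'(0)=I$. By (\ref{W}) and the uniqueness in Lemma \ref{hol}, $B$ and $B'$ have the same split part $S$, and $Z'^{-1}Z$ takes its values in $C_H(S)$. Loops in $G$ have image $0$ under $\Phi$. Hence $(M'/M)\,\ell(\Z^d)\subset\Lambda_S=\Lambda_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Assume (i). By (\ref{lin}) and Lemma \ref{irr}, $\ell(\omega)\in Q_B$. The subspace $Q_B$ is rational and the coordinates of $\omega$ are rationally independent, so $\ell(\Z^d)\subset Q_B$. Lemma \ref{obs} gives (ii) with $N=m_0N_H$. Clearly (ii) implies (iii).

Assume (iii) for $\omega$, and let $g\in G$. A smooth path from $I$ to $g$ in $G$, constant near its ends, defines a $G$-valued cocycle $X_1$ over $\omega_1$ on the circle with $X_1^{1/\omega_1}(0)=g$. It is $GL(n,\C)$-reducible by Floquet's theorem, and so is $X^t(\theta)=X_1^t(\theta_1)$. A reduction of $X_1$ in $H$ gives a reduction of $X$, with the same $B$ and the same image of $\ell$. By (iii) and Lemma \ref{obs}, this image lies in $Q_B$. So $X_1$ is $G$-reducible modulo some $N$. Then $g^N=X_1^{N/\omega_1}(0)$ is conjugate in $G$ to an element of $\exp\fg$, and hence lies in $\exp\fg$.
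\end{proof}

\section{Discrete cocycles}

\subsection{Algebraic groups}

Let $G$ be algebraic, and let $X$ be as in Lemma \ref{hol}. In discrete time $\Gamma$ is not connected, so we also need the subgroup $A_\circ=\rho(\Gamma^0\cap\Gamma_1)$ of $A$. In continuous time $A_\circ=A$, and the next lemma is Proposition \ref{crit}(a).

\begin{lem}\label{critdisc}
The cocycle $X$ is $G$-reducible modulo $N$ if and only if $A_\circ^N$ is toral in $C_G(S,\rho(\Gamma_N))$.
\end{lem}

\begin{proof}
In discrete time, $\Gamma^0\cap\Gamma_N$ and $N(\Gamma^0\cap\Gamma_1)$ both have annihilator $(\Q+\frac1N\Omega)/\Z$. So $\rho(\Gamma^0\cap\Gamma_N)=A_\circ^N$. If $\tau$ is an extension as in Lemma \ref{ext}, then $\tau(\Gamma^0)$ is a torus of the required kind.

Conversely, given such a torus, extend $\rho|_{\Gamma^0\cap\Gamma_N}$ to a homomorphism $\tau_0$ from $\Gamma^0$ into it. We have $\Gamma=\Gamma^0+\Gamma_N$, because $\Gamma/\Gamma_N$ is connected. The formula $\tau(\gamma+k)=\tau_0(\gamma)\rho(k)$, for $\gamma\in\Gamma^0$ and $k\in\Gamma_N$, defines an extension of $\rho|_{\Gamma_N}$.
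\end{proof}

As in Corollary \ref{alg}, $A^{N_G}$ is toral in $C_G(S,A)$. So $X$ is $G$-reducible modulo $N_G$, which is the first part of Theorem \ref{disc}.

\begin{proof}[Proof of Proposition \ref{real}]
By Lemma \ref{hol} applied to $\mathbf G(\R)$, the matrix $S$ and the values of $\rho$ are real. So $\mathbf R=C_{\mathbf G}(S,\rho(\Gamma_N))$ is defined over $\R$. The group $A_\circ^N$ is central in $\mathbf R$, consists of semisimple elements, and lies in $\mathbf R^0$ by Lemma \ref{critdisc}. It is therefore contained in every maximal algebraic torus of $\mathbf R$.

One of these, $\mathbf T$, is defined over $\R$ \cite[\S18]{Bo2}. The group $\mathbf T(\R)$ is a product of copies of $U(1)$, $\R^*$ and $\C^*$. So the squares of its elliptic elements lie in its maximal compact torus. Thus $A_\circ^{2N}$ is toral in $\mathbf R(\R)$, which commutes with $S$ and $\rho(\Gamma_{2N})$. Lemma \ref{critdisc} concludes the proof.
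\end{proof}

\subsection{Compact groups}

We finish the proof of Theorem \ref{disc}. Let $G$ be compact and connected with $\pi_1G$ torsion-free. Then $S=0$. The commutator of lifts of two elements of $A$ is a torsion element of $\pi_1G$, so it is trivial, and Proposition \ref{compact} applies to $A$.

If $d=1$, the dual of $A$ embeds in $\R/(\Z+\Omega)$, so $A$ is topologically generated by two elements and is toral. For general $d$, let $N=\tor(G)$. The quotient $\Gamma_N/N\Gamma_1$ is dual to $\frac1N(\Z+\Omega)/(\Z+\frac1N\Omega)$, so it is cyclic. Hence $\rho(\Gamma_N)=\langle A^N,a\rangle$ for some $a\in A$, and this group is toral. In both cases Lemma \ref{ext} gives the stated reducibility.

Now let $d\ge2$, and let $p$ be a prime which divides $\tor(G)$ but not $N$. Let $a_1,a_2,c$ be the images in $G$ of three generators of a subgroup given by (B). Take $Z$ from Lemma \ref{constr} with $r(m)=a_1^{m_1}a_2^{m_2}$, and put
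\[
X^t(\theta)=Z(\theta+t\omega)\,c^t\,Z(\theta)^{-1}.
\]
This cocycle is reducible modulo $p$, hence $GL(n,\C)$-reducible. Let $\tau$ extend $t\mapsto c^t$. The map $(\pr_{pN},\tau)$ sends $\Gamma$ onto $pN\T^d\times\langle c\rangle$. By (\ref{W}), $A_\circ^N=\langle a_1,a_2\rangle$ and $c\in\rho(\Gamma_N)$.

If $X$ were $G$-reducible modulo $N$, then $a_1$ and $a_2$ would lie in a torus commuting with $c$. By (T2), $\langle a_1,a_2,c\rangle$ would be toral, a contradiction. \qed

\section{Applications}

\subsection{Explicit values}\label{values}

The first four lines of the table in the introduction follow from Lemma \ref{classical}(a) and the definition of $\tor$.

In the fifth line, $\tor(K)$ divides $2$, and so does $\ind(G)$ by Lemma \ref{classical}(b). Each of these groups contains an element with eigenvalues $-2,-\frac12,1,\dots,1$, so the index is $2$.

For $SL(n,\C)$ we have $\tor(K)=1$. If $g=e^Y$ with $Y$ any complex matrix, then $g^n=e^{nY-(\operatorname{tr}Y)I}$, so the index divides $n$. The centralizer of a nilpotent matrix with a single Jordan block has component group $\Z/n\Z$. So the index is $n$.

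\subsection{Full-measure reducibility}

Consider a one-parameter family of small analytic perturbations of constant systems, with Diophantine frequency. Under their non-degeneracy condition, He and You \cite{HY} prove $GL(n,\C)$-reducibility for almost every parameter. By our theorems, whenever their result applies to a $G$-valued family, it holds in $G$ modulo a fixed integer, provided that $G$ satisfies (i). For reductive $G$ this integer can be taken to be $\chi_d(G)$.

In the same way, in Krikorian's theorem \cite{Kr2} on flows in compact semisimple groups, $\chi_G$ can be replaced by $\tor(G)$, which divides $30$. When $d\le2$ it can be replaced by $1$.

Proposition \ref{compact} and (B) also give the best constant in his lemma for simply connected $K$: the least $N$ such that $A^N$ is toral for all abelian $A\subset K$ is $\tor(K)$. The value $1$, stated for simply connected groups in the arXiv version of \cite{Ka}, is valid for pairs of commuting elements but not for arbitrary abelian subgroups.

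\subsection{Is the formula valid beyond reductive groups?}

For a connected algebraic group which is not reductive, Proposition \ref{crit} decides the modulus of each continuous cocycle, and the best uniform modulus is a multiple of $\ind(G)$ which divides $N_G$. We have not found a closed formula for it. In discrete time we have determined the optimal modulus only for the compact groups of Theorem \ref{disc}.

\medskip
\noindent\textbf{Question:} Does Theorem \ref{opt} hold for every connected Lie subgroup of $GL(n,\C)$ which satisfies (i)?

\end{document}
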